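\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{rtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\def\PG{\mathrm{PG}} \def\End{\mathrm{End}} \def\Tr{\mathrm{Tr}}
\def\A{\mathcal{A}} \def\O{\mathcal{O}} \def\H{\mathcal{H}}
\def\F{\mathbb{F}} \def\Z{\mathbb{Z}} \def\Ll{\mathbb{L}}

\title{Pseudo-ovals in even characteristic\\ with two or three Desarguesian spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Projecting a pseudo-oval or pseudo-hyperoval of $\PG(3n-1,q)$ from one of its elements gives a spread of $\PG(2n-1,q)$. Rottey and Van de Voorde proved that, for $q>2$ even and $n$ prime, a pseudo-oval is elementary when all $q^n+1$ of these spreads are Desarguesian. We prove that three Desarguesian spreads suffice, for every even $q$ and every $n$. This follows from a theorem on large pseudo-arcs in any characteristic, which extends a result of Adriaensen and Ball from $n\leq 3$ to all $n$. We also prove that two Desarguesian spreads suffice if $n\leq 3$, or if $n$ is prime and $q\leq 4$. As a consequence, an elation Laguerre plane of even order with Desarguesian derived planes at three pairwise non-collinear points is ovoidal.
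\end{abstract}

\section{Introduction}
This paper asks how many of the spreads induced by a pseudo-oval in even characteristic must be Desarguesian before the pseudo-oval is forced to be elementary. Subsection \ref{arcs} reviews what is known and states our results, and Subsection \ref{coord} translates the problem into one about fields of linear maps. Section \ref{lag} collects the facts on Laguerre planes that we need. The proofs are in Section \ref{proofs}, which closes with the application to Laguerre planes.

\subsection{Pseudo-arcs and their induced spreads}\label{arcs}

\begin{definition}
A set $\A$ of $(n-1)$-spaces of $\PG(3n-1,q)$ is a \emph{pseudo-arc} if any three of its elements span the whole space. It is a \emph{pseudo-oval} if $|\A|=q^n+1$ and a \emph{pseudo-hyperoval} if $|\A|=q^n+2$. It is \emph{elementary} if it lies in a Desarguesian $(n-1)$-spread, that is, if it comes from an arc of $\PG(2,q^n)$ by field reduction.
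\end{definition}

\begin{theorem}{\rm\cite{Thas71}}\label{nucleus}
For $q$ even, every pseudo-oval of $\PG(3n-1,q)$ extends to a unique pseudo-hyperoval.
\end{theorem}

The additional element is the \emph{nucleus} of the pseudo-oval. If $E$ is an element of a pseudo-arc $\A$, then the images of the other elements in the quotient by $E$ form a partial spread of $\PG(2n-1,q)$, said to be \emph{induced} by $E$. We call $E$ a \emph{Desarguesian element} of $\A$ if this partial spread is contained in a Desarguesian spread. All elements of an elementary pseudo-arc are Desarguesian. For pseudo-ovals in odd characteristic, the converse holds in the strongest possible form.

\begin{theorem}{\rm\cite{CTW}}
A pseudo-oval of $\PG(3n-1,q)$, $q$ odd, with one Desarguesian element is elementary.
\end{theorem}

This depends on Segre's classification of ovals, which has no counterpart for $q$ even. The even case is Problem A.3.4 of \cite{TGQ}, and Rottey and Van de Voorde obtained the following answer.

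\begin{theorem}{\rm\cite{RV}}
Let $q>2$ be even and let $n$ be prime. A pseudo-oval of $\PG(3n-1,q)$ all of whose elements are Desarguesian is elementary.
\end{theorem}

Under the same conditions on $q$ and $n$, Thas \cite{Thas19} showed that $q^n-1$ Desarguesian elements suffice for a pseudo-hyperoval. Metsch and Van de Voorde lowered this number to $q^n-q+3$, as reported in \cite[Section 7.1]{HT}. The cases $q=2$ and $n$ composite are left open in \cite{Thas19}, and \cite{HT} asks what can be said when fewer elements, or just one, are Desarguesian. Small orders, up to $64$, are treated with the help of a computer in \cite{MPS}.

For small $n$, more is known from the study of additive MDS codes. Ball, Gamboa and Lavrauw \cite{BGL} considered pseudo-arcs of lines, and Adriaensen and Ball proved the next theorem, which we state in geometric terms.

\begin{theorem}{\rm\cite{AB}}\label{AB}
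Let $n\in\{2,3\}$. A pseudo-arc of $\PG(3n-1,q)$ with more than $\max\{q^{n-1},nq-1\}+3$ elements, three of which are Desarguesian, is elementary.
\end{theorem}

We will prove the following.

\begin{rtheorem}
Let $\O$ be a pseudo-oval or a pseudo-hyperoval of $\PG(3n-1,q)$, $q$ even.
\begin{itemize}
\item[(a)] If three elements of $\O$ are Desarguesian, then $\O$ is elementary.
\item[(b)] Suppose that $n\leq 3$, or that $n$ is prime and $q\leq 4$. If two elements of $\O$ are Desarguesian, then $\O$ is elementary.
\end{itemize}
\end{rtheorem}

Part (a) is a special case of a result that removes the restriction on $n$ from Theorem \ref{AB}.

\begin{theorem}\label{three}
Let $q$ be any prime power and let $n\geq 2$. A pseudo-arc of $\PG(3n-1,q)$ with at least $\max\{q^{n-1},2q-1\}+3$ elements, three of which are Desarguesian, is elementary.
\end{theorem}

By the correspondence between pseudo-arcs and codes in \cite{AB,BGL}, this says that an $\F_q$-linear MDS code over $\F_{q^n}$, of size $q^{3n}$ and length at least $\max\{q^{n-1},2q-1\}+3$, is equivalent to a linear code as soon as three of its one-coordinate shortenings are.

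The best possible statement would be that one Desarguesian element suffices for all even $q$ and all $n$. We do not prove this, nor do we prove that two suffice outside the range of part (b).

\subsection{Desarguesian spreads and fields of linear maps}\label{coord}
From now on we regard the elements of a pseudo-arc as $n$-dimensional subspaces of a $3n$-dimensional vector space over $\F_q$. The coordinates below are the geometric version of the standard form used in \cite{AB}.

Let $E_0,E_1,E_2,E_3$ be distinct elements of a pseudo-arc $\A$. The whole space is $E_1\oplus E_2\oplus E_3$, and every further element projects bijectively onto each summand. We may therefore identify the three summands with one $n$-dimensional space $U$ in such a way that $E_0=\{(u,u,u)\mid u\in U\}$. Each element of $\A\setminus\{E_1,E_2,E_3\}$ then has the form
$$\{(u,Au,Bu)\mid u\in U\},$$
where $A$ and $B$ are invertible elements of $\End(U)=\End_{\F_q}(U)$. We put $C=BA^{-1}$ and call $(A,B,C)$ the \emph{triple} of the element. Its projections from $E_3$, $E_2$ and $E_1$ are the graphs of $A$, $B$ and $C$ respectively. Since the induced partial spreads consist of disjoint subspaces, the triples of two different elements differ in all three positions.

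\begin{lemma}\label{fields}
If $E_3$ is Desarguesian, then all maps $A$ lie in a subfield $K_3$ of $\End(U)$ of order $q^n$ containing the scalars. In the same way, if $E_2$ or $E_1$ is Desarguesian, then all maps $B$ lie in such a field $K_2$, or all maps $C$ lie in such a field $K_1$, respectively. If $E_2$ and $E_3$ are Desarguesian and $K_2=K_3$, then $\A$ is elementary.
\end{lemma}
\begin{proof}
A Desarguesian spread of $U\oplus U$ consists of the $1$-dimensional subspaces for some $\F_{q^n}$-structure extending the $\F_q$-structure. In our situation the spread contains $U\oplus 0$, $0\oplus U$ and the diagonal. Hence $\F_{q^n}$ acts by the maps $(u,v)\mapsto(Xu,Xv)$, where $X$ runs through a subfield $K$ of $\End(U)$ of order $q^n$. A graph belongs to the spread only if the corresponding map is $K$-linear. As $\dim_KU=1$, such a map lies in $K$.

If $K_2=K_3=K$, then every element of $\A$ is a $1$-dimensional $K$-subspace of $U^3$, so $\A$ is elementary.
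\end{proof}

We note for later use that each $K_i$ is its own centraliser in $\End(U)$, and that $K_i^*$ is transitive on the non-zero vectors of $U$.

\section{Laguerre planes}\label{lag}
We follow the terminology of \cite{RV}, where full definitions can be found. A Laguerre plane has points, lines and circles, and its lines partition the points. At each point $P$ it has a \emph{derived affine plane}. The points of this plane are the points not collinear with $P$, and its lines are the lines missing $P$ and the circles through $P$. A Laguerre plane is \emph{ovoidal} if it is the geometry of plane sections of a cone over an oval. It is an \emph{elation Laguerre plane} if the automorphisms fixing all lines act transitively on the circles.

The dual $\overline{\O}$ of a pseudo-oval $\O$ of $\PG(3n-1,q)$ defines an elation Laguerre plane $L(\overline{\O})$ of order $q^n$, whose lines correspond to the elements of $\O$. We need three facts about this construction. The first is due to Steinke \cite{Steinke}, and the other two are proved in \cite{RV}.

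\begin{theorem}{\rm\cite{Steinke,RV}}\label{dictionary}
\begin{itemize}
\item[(i)] Every finite elation Laguerre plane is isomorphic to $L(\overline{\O})$ for some pseudo-oval $\O$.
\item[(ii)] The derived affine plane of $L(\overline{\O})$ at a point $P$ is Desarguesian if and only if the element of $\O$ corresponding to the line through $P$ is Desarguesian.
\item[(iii)] If $\O$ is elementary, then $L(\overline{\O})$ is ovoidal.
\end{itemize}
\end{theorem}

\section{Towards the main theorem}\label{proofs}
In Subsection \ref{case3} we prove Theorem \ref{three} by showing that the products of any two of the fields $K_1,K_2,K_3$ span the same matrix algebra. In Subsection \ref{case2} only two fields are available. There we use the fact that the remaining elements of a pseudo-hyperoval induce full spreads. Subsection \ref{conclusion} combines the two cases.

\subsection{Three Desarguesian elements}\label{case3}
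Let $\A$ be as in Theorem \ref{three}, with Desarguesian elements $E_1,E_2,E_3$. Let
$$m=|\A|-3\geq\max\{q^{n-1},2q-1\}$$
be the number of triples. For subspaces $X,Y$ of $\End(U)$, we write $XY$ for the $\F_q$-span of all products $xy$ with $x\in X$ and $y\in Y$.

\begin{lemma}\label{algebra}
There is a field $D$ such that $K_i\cap K_j=D$ and $K_iK_j=\End_D(U)$ for all $i\neq j$. Multiplication defines an isomorphism of $D$-vector spaces $K_1\otimes_DK_3\to\End_D(U)$.
\end{lemma}
\begin{proof}
A proper $\F_q$-subspace of $K_i$ has at most $q^{n-1}-1$ non-zero elements. So the $m$ maps $A$ span $K_3$, and so do their inverses. The same holds for the maps $B$ in $K_2$ and the maps $C$ in $K_1$. The identities
\begin{align*}
B&=CA, & C&=BA^{-1}, & A&=C^{-1}B,\\
B^{-1}&=A^{-1}C^{-1}, & C^{-1}&=AB^{-1}, & A^{-1}&=B^{-1}C
\end{align*}
now show that $K_k\subseteq K_iK_j$ for every ordering $i,j,k$ of $1,2,3$. Multiplying by $K_i$ on the left gives $K_iK_k\subseteq K_iK_j$, and multiplying by $K_j$ on the right gives $K_kK_j\subseteq K_iK_j$. By symmetry these inclusions are equalities. Hence the six spaces $K_iK_j$, $i\neq j$, are all equal to one space $R$.

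Since $K_1K_2=K_2K_1$, the space $R$ is an algebra, and any two of the three fields generate it. Its centraliser $D$ in $\End(U)$ is therefore $K_i\cap K_j$ for all $i\neq j$, and this is a field. The $R$-module $U$ is faithful, and it is simple because $K_1\subseteq R$. By Wedderburn's theorem, $R=\End_D(U)$.

If $r=\dim_DU$, then both $K_1\otimes_DK_3$ and $R$ have dimension $r^2$ over $D$. The multiplication map is surjective, hence bijective.
\end{proof}

Put $s=|D|$ and $r=\dim_DU$, so that $s^r=q^n$ and $s$ is a power of $q$.

\begin{lemma}\label{count}
If $r\geq 2$, then $m\leq(s-1)(s^{r-2}+1)$.
\end{lemma}
\begin{proof}
View $K_2$ as an $r$-dimensional $D$-space, with projective space $\PG(r-1,s)$. Call a point $DB$ \emph{marked} if $B$ occurs in a triple. A marked point accounts for at most $s-1$ triples, so it is enough to show that at most $s^{r-2}+1$ points are marked. Under the isomorphism of Lemma \ref{algebra}, the map $B$ of a triple $(A,B,C)$ is the pure tensor $C\otimes A$.

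Consider two triples $(A,B,C)$ and $(A',B',C')$. If $A'=\lambda A$ with $\lambda\in D$, then $B'B^{-1}=\lambda C'C^{-1}$ lies in $K_2\cap K_1=D$. If $C'=\lambda C$, then $B^{-1}B'=\lambda A^{-1}A'$ lies in $K_2\cap K_3=D$. So if $DB\neq DB'$, then $A,A'$ are independent over $D$, and so are $C,C'$. In that case, for non-zero $\lambda,\lambda'\in D$, the tensor $\lambda B+\lambda'B'$ has rank two, and its space of right factors is $\langle A,A'\rangle_D$. In particular, no three marked points are collinear.

We claim that a plane contains at most $s+1$ marked points. As $s+1\geq 3$, we may assume that it contains marked points $DB_1,\ldots,DB_k$ with $k\geq 4$. Let $(A_i,B_i,C_i)$ be corresponding triples. For $i\geq 4$ there is a relation
$$\lambda_1B_1+\lambda_2B_2=\lambda_3B_3+\lambda_iB_i$$
with all coefficients non-zero. Comparing right factors gives $\langle A_1,A_2\rangle_D=\langle A_3,A_i\rangle_D$. Thus $A_1,\ldots,A_k$ are pairwise independent vectors in a $2$-dimensional $D$-space, and $k\leq s+1$.

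We may assume that there are two marked points. The line joining them contains no other marked point, and it lies in $(s^{r-2}-1)/(s-1)$ planes. Each of these planes contains at most $s-1$ further marked points. The total is at most $s^{r-2}+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
We apply Lemma \ref{count}. If $r\geq 3$, then $m<s^{r-1}=q^n/s\leq q^{n-1}$. If $r=2$ and $s=q$, then $m\leq 2q-2$. If $r=2$ and $s\geq q^2$, then $m<2s\leq s^2/q=q^{n-1}$. Each case contradicts the hypothesis on $m$. Hence $r=1$ and $K_2=D=K_3$, so $\A$ is elementary by Lemma \ref{fields}.
\end{proof}

\subsection{Two Desarguesian elements}\label{case2}
In this subsection, $q=2^h$, $n\geq 2$, and $\H$ is a pseudo-hyperoval of $\PG(3n-1,q)$ with Desarguesian elements $E_2$ and $E_3$. We write
$$F=\F_{q^n},\qquad N=q^n-1,\qquad \theta=N/(q-1),\qquad \Z_n=\Z/n\Z.$$

Identify $U$ with $F$ so that $K_3$ consists of the multiplications by elements of $F$. Since $U$ is also $1$-dimensional over $K_2\cong F$, there is an $\F_q$-linear bijection
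$$\gamma:F\to F,\qquad \gamma(u)=\sum_{i\in\Z_n}\gamma_iu^{q^i},$$
with $K_2=\gamma^{-1}K_3\gamma$. If only one coefficient $\gamma_i$ is non-zero, then $K_2=K_3$ and $\H$ is elementary. Our aim is to show that this is the case.

There are $N$ triples, so the maps $A$ run through $K_3^*$ and the maps $B$ run through $K_2^*$. After applying $\gamma$ to the third coordinate, $\H$ consists of $E_2$, $E_3$ and the spaces
$$W_x=\{(u,\,xu,\,\sigma(x)\gamma(u))\mid u\in F\},\qquad x\in F,$$
where $\sigma$ is a permutation of $F$ with $\sigma(0)=0$, and $W_0=E_1$.

Fix $y\in F$. Projection from $W_y$ is given by $(u,v,w)\mapsto(v+yu,\,w+\sigma(y)\gamma(u))$, and it sends $E_2$ and $E_3$ to the two axes of $F\times F$. Since $W_y$ induces a spread, the map
\begin{equation}\label{tiling}
(x,u)\mapsto\big((x+y)u,\ (\sigma(x)+\sigma(y))\gamma(u)\big)
\end{equation}
is a bijection from $(F\setminus\{y\})\times F^*$ to $F^*\times F^*$. For integers $a,b$, we define two elements of $F$ by
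$$S_y(a,b)=\sum_{x\neq y}(x+y)^a(\sigma(x)+\sigma(y))^b,\qquad G(a,b)=\sum_{u\neq 0}u^a\gamma(u)^b.$$

The bijection \eqref{tiling} is a factorisation of the group $F^*\times F^*$. The next lemma applies the Galois conjugation argument that is standard in the theory of such factorisations (see \cite{SS}).

\begin{lemma}\label{galois}
Let $a$ and $b$ be multiples of $q-1$, with $b\not\equiv 0\pmod N$. If $S_y(a,b)\neq 0$ for some $y$, then $G(ta,tb)=0$ for every integer $t$ coprime to $\theta$.
\end{lemma}
\begin{proof}
Let $g$ generate $F^*$ and let $\zeta$ be a primitive complex $N$-th root of unity. Define a character $\omega$ of $F^*$ by $\omega(g)=\zeta$. As $g$ is a root of the $N$-th cyclotomic polynomial, there is a ring homomorphism $\rho:\Z[\zeta]\to F$ with $\rho(\zeta)=g$. It satisfies $\rho(\omega(z))=z$ for all $z\in F^*$.

Let $\widehat S_y(a,b)$ and $\widehat G(a,b)$ be the complex sums obtained by applying $\omega$ to each term of $S_y(a,b)$ and $G(a,b)$. By \eqref{tiling},
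$$\widehat S_y(a,b)\,\widehat G(a,b)=\sum_{v,w\in F^*}\omega(v)^a\omega(w)^b=0.$$
The first factor is non-zero, since its image under $\rho$ is non-zero. Hence $\widehat G(a,b)=0$. All terms of this sum are $\theta$-th roots of unity. Raising such roots to the $t$-th power defines an automorphism of the $\theta$-th cyclotomic field, so $\widehat G(ta,tb)=0$. Applying $\rho$ finishes the proof.
\end{proof}

We next find a sum to which this lemma applies. The argument uses nothing about $\sigma$ except that it is a permutation.

\begin{lemma}\label{nonzero}
There exist $y\in F$ and $j_0,\ldots,j_{h-1}\in\{0,\ldots,n-1\}$ such that $S_y(a,1-q)\neq 0$ for $a=\sum_{l=0}^{h-1}2^lq^{j_l}$.
\end{lemma}
\begin{proof}
Let $\Tr$ be the trace from $F$ to $\F_q$, let $H$ be its kernel, and put $M=|H|=q^{n-1}$. Since $M$ is a power of $2$,
$$P(Y):=\sum_{x\in H}(Y+\sigma(x))^{M-1}=\sum_{i=0}^{M-1}\Big(\sum_{x\in H}\sigma(x)^i\Big)Y^{M-1-i},$$
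with the convention $0^0=1$. The Vandermonde matrix of the $M$ distinct elements $\sigma(x)$, $x\in H$, is invertible. So $P$ is a non-zero polynomial of degree less than $M$, and $P(\sigma(y))\neq 0$ for some $y\in H$.

The characteristic function of $H$ is $x\mapsto 1+\Tr(x+y)^{q-1}$. Moreover, $\sum_{x\in F}(\sigma(x)+\sigma(y))^{M-1}=0$, because $\sigma$ is a permutation and $0<M-1<N$. Therefore
$$P(\sigma(y))=\sum_{x\neq y}\Tr(x+y)^{q-1}(\sigma(x)+\sigma(y))^{M-1}.$$
Raise this to the $q$-th power, noting that $q(M-1)\equiv 1-q\pmod N$, and substitute
$$\Tr(z)^{q-1}=\prod_{l=0}^{h-1}\sum_{j=0}^{n-1}z^{2^lq^j}.$$
We obtain
$$0\neq P(\sigma(y))^q=\sum_{j_0,\ldots,j_{h-1}}S_y\Big(\sum_l2^lq^{j_l},\,1-q\Big),$$
so one of the terms on the right is non-zero.
\end{proof}

Let $\Delta$ be the Dickson matrix of $\gamma$. Its entries are $\Delta_{ik}=\gamma_{k-i}^{q^i}$ for $i,k\in\Z_n$, so that $\gamma(u)^{q^i}=\sum_k\Delta_{ik}u^{q^k}$. For subsets $T,T'$ of $\Z_n$ of equal size, let $\Delta[T,T']$ be the minor with rows $T$ and columns $T'$. The order of the rows and columns is irrelevant in characteristic $2$. As $q^n\equiv1\pmod N$, the number $t(T)=\sum_{i\in T}q^i$ is well defined modulo $N$. We call a non-empty proper subset $T$ of $\Z_n$ \emph{admissible} if $t(T)$ is coprime to $\theta$.

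\begin{lemma}\label{minors}
There is a set $J\subseteq\Z_n$ with $|J|\leq h$ such that, for every admissible $T$, we have $\Delta[T,T+j]=0$ for some $j\in J$.
\end{lemma}
\begin{proof}
Take $a$ and $j_0,\ldots,j_{h-1}$ from Lemma \ref{nonzero}, and put $J=\{j_0,\ldots,j_{h-1}\}$. Note that $a\equiv\sum_l2^l\equiv 0\pmod{q-1}$. Let $T$ be admissible and write $t=t(T)$. Lemma \ref{galois}, applied with the multiplier $-t$, gives
$$0=G(-ta,t(q-1))=\sum_{u\neq0}u^{-ta}\prod_{l=0}^{h-1}\prod_{i\in T}\Big(\sum_{k\in\Z_n}\Delta_{ik}u^{q^k}\Big)^{2^l}.$$
Expand the product. A term corresponds to a choice of maps $\kappa_l:T\to\Z_n$, one for each $l$. Its exponent in $u$ is $e=\sum_l\sum_{i\in T}2^lq^{\kappa_l(i)}$. Summation over $u$ leaves exactly the terms with $e\equiv ta\pmod N$.

Now $N=2^{hn}-1$, and modulo $N$ the number $ta=\sum_l\sum_{i\in T}2^lq^{i+j_l}$ is a sum of $h|T|$ distinct powers $2^c$ with $0\leq c<hn$. Two non-empty sums of distinct powers of this kind lie between $1$ and $N$, so they are congruent only if they consist of the same powers. If some power is repeated in $e$, then carrying shows that $e$ is congruent to a non-empty sum of fewer than $h|T|$ distinct powers. It follows that $e\equiv ta\pmod N$ if and only if each $\kappa_l$ is a bijection from $T$ to $T+j_l$. Permanents and determinants agree in characteristic $2$, so
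$$0=\prod_{l=0}^{h-1}\Delta[T,T+j_l]^{2^l}.\qedhere$$
\end{proof}

It remains to find minors that cannot vanish. The following lemma is a twisted version of the familiar fact that a block of zeros in a table of Toeplitz determinants has a non-zero border (see \cite{Gragg}).

\begin{lemma}\label{gap}
Let $n$ be prime and suppose that at least two coefficients of $\gamma$ are non-zero. Let $j,d\in\Z_n$ with $d\neq0$, and put $c_e=\gamma_{j+ed}$ for $e\in\Z$. Let $\alpha\leq 0$ be the largest and $\beta\geq1$ the smallest integer with $c_\alpha\neq0$ and $c_\beta\neq0$, and put $k=\beta-\alpha$. Then $T=\{0,d,\ldots,(k-1)d\}$ is admissible, and
$$\Delta[T,T+j+ed]\neq0\qquad\text{for all }e\text{ with }\alpha\leq e\leq\beta.$$
\end{lemma}
\begin{proof}
The sequence $(c_e)$ has period $n$, with at least two non-zero terms in each period. Hence $1\leq k\leq n-1$. Choose a positive integer $k'$ with $kk'\equiv1\pmod n$. Any $n$ consecutive powers of $q^d$ have sum congruent to $0$ modulo $\theta$, so
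$$t(T)\sum_{i=0}^{k'-1}q^{ikd}\equiv\sum_{i=0}^{kk'-1}q^{id}\equiv1\pmod\theta.$$
Thus $T$ is admissible.

Put $p=e-\alpha$, so that $0\leq p\leq k$. The minor in question is the determinant of the $k\times k$ matrix whose $(i,i')$-entry, for $0\leq i,i'<k$, is $c_{e+i'-i}^{\,q^{id}}$. This entry is zero if $i-p<i'<i+k-p$, and it is non-zero if $i'=i-p$ or $i'=i+k-p$.

So a row $i<p$ has its first non-zero entry in column $i+k-p$, and a row $i\geq p$ has its last non-zero entry in column $i-p$. The first $p$ rows are therefore supported on the last $p$ columns, and the remaining rows on the first $k-p$ columns. Both square blocks are triangular with non-zero diagonal, so the determinant is non-zero.
\end{proof}

\begin{theorem}\label{two}
Let $q$ be even, and suppose that $n\in\{2,3\}$, or that $n$ is prime and $q\leq4$. Then a pseudo-hyperoval of $\PG(3n-1,q)$ with two Desarguesian elements is elementary.
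\end{theorem}
\begin{proof}
Suppose that it is not, so that at least two coefficients of $\gamma$ are non-zero. Let $J$ be as in Lemma \ref{minors}. We obtain a contradiction by finding an admissible $T$ with $\Delta[T,T+j]\neq0$ for all $j\in J$.

If $q\leq4$ or $n=2$, then $|J|\leq2$. So $J\subseteq\{j,j+d\}$ for some $j$ and some $d\neq0$. Lemma \ref{gap} provides $T$, since $\alpha\leq0$ and $\beta\geq1$.

Now let $n=3$. If no coefficient of $\gamma$ is zero, take $T=\{0\}$, for which the minors are the coefficients themselves. Otherwise exactly one coefficient $\gamma_j$ is zero. Lemma \ref{gap} with $d=1$ then has $\alpha=-1$ and $\beta=1$, so it provides a set $T$ that works for all three elements of $\Z_3$.
\end{proof}

\begin{remark}
Lemma \ref{minors} holds for all even $q$ and all $n\geq2$. The restrictions in Theorem \ref{two} come from Lemma \ref{gap}. For composite $n$, the set $T$ constructed there need not be admissible, and in general it is only guaranteed to work for two prescribed elements of $J$.
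\end{remark}

\subsection{Proof of the main theorem}\label{conclusion}

\begin{proof}[Proof of the Main Theorem]
For $n=1$ there is nothing to prove, so let $n\geq2$. Let $\H=\O$ if $\O$ is a pseudo-hyperoval, and otherwise let $\H$ be the pseudo-hyperoval containing $\O$ given by Theorem \ref{nucleus}.

In the second case, the partial spread induced by an element of $\O$ has $q^n$ members. The points that it does not cover form the projection of the nucleus, so it lies in only one spread, namely the one induced in $\H$. Hence every Desarguesian element of $\O$ is a Desarguesian element of $\H$.

We have $|\H|-3=q^n-1\geq\max\{q^{n-1},2q-1\}$. So $\H$ is elementary by Theorem \ref{three} in case (a), and by Theorem \ref{two} in case (b). Its subset $\O$ is then elementary as well.
\end{proof}

The proof shows that, for a pseudo-oval, the nucleus may be counted as one of the two or three elements if the spread it induces is Desarguesian.

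\subsection{An application to Laguerre planes}
The corresponding theorem of \cite{RV} requires a Desarguesian derived plane at some point of every line, together with conditions on the order and the kernel. For elation Laguerre planes of even order, we can now drop those conditions and use only three lines.

\begin{corollary}
Let $\Ll$ be a finite elation Laguerre plane of even order. If the derived affine planes at three pairwise non-collinear points are Desarguesian, then $\Ll$ is ovoidal. If the order of $\Ll$ is $2^p$ with $p$ prime, then two non-collinear points suffice.
\end{corollary}
\begin{proof}
By Theorem \ref{dictionary}(i), $\Ll\cong L(\overline{\O})$ for a pseudo-oval $\O$ of some $\PG(3n-1,q)$, where $q^n$ is the order of $\Ll$. By Theorem \ref{dictionary}(ii), the given points yield three, respectively two, Desarguesian elements of $\O$. If $q^n=2^p$, then either $n=1$, or $q=2$ and $n=p$. In all cases the Main Theorem shows that $\O$ is elementary, and Theorem \ref{dictionary}(iii) shows that $\Ll$ is ovoidal.
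\end{proof}

\end{document}
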